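# The Agler–McCarthy functional calculus without the realization formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agler and McCarthy characterized the tuples of Banach space operators that have a functional calculus for bounded nc functions on a polynomial polyhedron. Their proof rests on the nc realization formula. We give a short self-contained proof, in both the scalar and the complete version and with the same constant. It replaces the realization theory by one change of inner product on a finite-dimensional space. We also show that the uniqueness clause needs the continuity assumption implicit in the original proof.

## 1. The theorem

Let $\delta$ be an $I\times J$ matrix of free polynomials in $d$ variables, and put
$$G_\delta=\bigcup_{n\ge1}\{x\in M_n^d:\|\delta(x)\|<1\}.$$
An *nc function* on $G_\delta$ sends each point $x$ of size $n$ to a matrix $\varphi(x)\in M_n$, and satisfies
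$$\varphi(x\oplus y)=\varphi(x)\oplus\varphi(y),\qquad \varphi(SxS^{-1})=S\varphi(x)S^{-1}$$
whenever the arguments lie in $G_\delta$. The bounded nc functions form the algebra $H^\infty(G_\delta)$. For a matrix $\Phi$ of nc functions, write $\|\Phi\|_{G_\delta}=\sup_{x\in G_\delta}\|\Phi(x)\|$, with $\sup\emptyset=0$.

When $\delta$ is the matrix $z=(z_{ij})$ of $IJ$ independent variables, $G_\delta$ is the *matrix ball* $\mathbb B$. Each $f\in H^\infty(\mathbb B)$ has a unique expansion $f=\sum_k f_k$, where $f_k$ is a homogeneous polynomial of degree $k$. We reprove this below. For an $I\times J$ matrix $R$ of operators on a Banach space $X$, put
$$f^\sharp(R)=\sum_{k\ge 0} f_k(R),$$
provided the series converges absolutely.

Let $T\in\mathcal L(X)^d$ and $K>0$. The set $G_\delta$ is *$K$-spectral* for $T$ if $\|p(T)\|\le K\|p\|_{G_\delta}$ for every free polynomial $p$. It is *completely $K$-spectral* if $\|P(T)\|_\bullet\le K\|P\|_{G_\delta}$ for every matrix $P$ of free polynomials.

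Here $\|R\|_\bullet=\inf_h\|R\|_h$ is the infimum of the matrix norms induced by the Hilbert tensor norms $h$ on $X$ [1, §2]. Each $\|\cdot\|_h$ is a norm with $\|R\|_h\le\sum\|R_{ij}\|$. Hence
$$\big|\,\|R\|_\bullet-\|R'\|_\bullet\big|\le\sum_{i,j}\|R_{ij}-R'_{ij}\|. \tag{1}$$
The proof of Theorem A uses nothing else about $\|\cdot\|_\bullet$.

Call a map $\rho:H^\infty(G_{\delta/r})\to\mathcal L(X)$ *locally continuous* if $\rho(\varphi_N)\to\rho(\varphi)$ whenever $(\varphi_N)$ is bounded and converges to $\varphi$ uniformly on $G_{\delta/r'}$ for every $0<r'<r$. This is the analogue of the continuity condition that characterizes the Riesz–Dunford calculus.

**Theorem A** (Agler–McCarthy [1, §4]). *The following are equivalent.*

*(i) For some $s\in(0,1)$, the set $G_{\delta/s}$ is $K$-spectral for $T$.*

*(ii) For some $r\in(0,1)$, the formula*
$$\pi\big(f\circ(\delta/r)\big)=f^\sharp\big(\delta(T)/r\big),\qquad f\in H^\infty(\mathbb B),$$
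*gives a well-defined homomorphism from all of $H^\infty(G_{\delta/r})$ to $\mathcal L(X)$, of norm at most $K$, with $\pi(p)=p(T)$ for every polynomial $p$ bounded on $G_{\delta/r}$.*

*The equivalence also holds with "completely $K$-spectral" in (i), if (ii) includes the bound $\|\pi(\Phi)\|_\bullet\le K\|\Phi\|_{G_{\delta/r}}$ for all matrices $\Phi$ over $H^\infty(G_{\delta/r})$.*

*Given $s$ as in (i), every $r>s$ works in (ii), and $\pi$ is then locally continuous. For any $r$ as in (ii), every locally continuous extension of the polynomial calculus equals $\pi$.*

**On uniqueness.** The proof in [1] obtains uniqueness by uniform approximation on a smaller polyhedron, and concludes that $\pi$ is the "unique continuous extension". That is what we prove. The printed statement says more, namely that $\pi$ is the only extension to a *bounded* homomorphism. That assertion is false, even for $T=0$ on $\mathbb C^2$, as we show in Section 5.

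## 2. Previous proofs, and what is new

The difficulty of Theorem A lies in the following result, which [1] imports from [2].

**Theorem B.** *Let $\Phi$ be an $\ell\times m$ matrix of nc functions on $G_\delta$ with $\|\Phi\|_{G_\delta}\le1$. There are $\ell\times m$ matrix polynomials $F_k$ in $z$, homogeneous of degree $k$, with $\|F_k(w)\|\le\|w\|^k$ on $\mathbb B$, such that the nc function $F=\sum_kF_k$ satisfies*
$$\|F\|_{\mathbb B}\le1,\qquad \Phi=F\circ\delta .$$

All the proofs I know go through a transfer-function realization $A+B\delta(1-D\delta)^{-1}C$.

- Agler and McCarthy [2], and in greater generality Ball, Marx and Vinnikov [4], use cone separation on finite sets, a limiting argument to build a Hilbert space model, and a lurking isometry.
- Agler and McCarthy's simplified proof [3] first shows that $\varphi(x)$ lies in the algebra generated by $x$. It then invokes their nc Pick theorem, their wandering Montel theorem, and the equivalence of models and realizations.
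- The shortest route I know is Pascoe's [5]. It applies Arveson's extension theorem and Stinespring's theorem to a map on the operator system spanned by the elements $1\otimes H-Z^*(1\otimes H)Z$, where $Z$ is a strict contraction. It then uses a lurking isometry.

**What is new is a direct proof of Theorem B, and hence of Theorem A.** It uses no model, completely positive map, dilation, lurking isometry or realization. It assumes no nc function theory, not even the continuity of bounded nc functions. Beyond elementary analysis and linear algebra, it needs only Tychonoff's theorem and the separation of convex sets in $\mathbb R^N$. We bypass the realization formula, which has other uses, and do not reprove it.

The idea is that the cost of approximating a matrix by polynomials in $\delta(x)$, formula (3) below, is itself a Hermitian form for which $\delta(x)$ is a contraction. So $\Phi(x)$ is a contraction for it too, and $\Phi(x)=\Phi(x)\cdot1$ costs no more to approximate than the constant $1$.

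Several ingredients are borrowed. Defining an inner product by an infimum is modelled on the proof of Paulsen's similarity theorem [7]. Lemma 1 is the usual way to exploit similarity invariance, and versions of it underlie the proofs above. Step 3 of Lemma 2 is a standard proof of a case of Fan's minimax theorem [6]. Section 4 repackages the geometric series estimate of [1].

## 3. Proof of Theorem B

If $G_\delta$ is empty, take $F=0$. Otherwise fix $x\in G_\delta$, of size $n$, and put $Z=\delta(x)$. On a first reading one may take $\ell=m=1$.

A *form* on a complex vector space $V$ is a function $q(v)=\langle v,v\rangle$, where $\langle\cdot,\cdot\rangle$ is a positive semidefinite inner product. We extend it to columns $v\in V^k$ by $q(v)=\sum_i q(v_i)$. We use two spaces.

- $\mathcal R$ is the space of rows of $m$ free polynomials in $z$. Thus $\mathcal R^k$ consists of the $k\times m$ matrix polynomials.
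- $H$ is the space of rows of $m$ matrices from $M_n$. Thus $H^k$ consists of the $kn\times mn$ matrices.

The identity matrices in $\mathcal R^m$ and $H^m$ are both written $1$. The Hilbert–Schmidt norm is $\|\cdot\|_2$.

**Lemma 1.** *If $Q$ is a form on $H$ with $Q(Zv)\le Q(v)$ for all $v\in H^J$, then $Q(\Phi(x))\le Q(1)$.*

*Proof.* Identify $H$, column by column, with $(\mathbb C^n)^{mn}$. Left multiplication by $x$ becomes $y=x\oplus\dots\oplus x$. So $\delta(y)$ and $\Phi(y)$ are left multiplication by $Z$ and $\Phi(x)$.

For $\varepsilon>0$, the form $Q_\varepsilon=Q+\varepsilon\|\cdot\|_2^2$ is definite, so $Q_\varepsilon(v)=\|Sv\|_2^2$ for an invertible operator $S$ on $H$. Since $\|Z\|<1$, we have $Q_\varepsilon(Zv)<Q_\varepsilon(v)$ for all nonzero $v\in H^J$. As $H$ is finite-dimensional, this says that $\|\delta(SyS^{-1})\|<1$.

Therefore $\|\Phi(SyS^{-1})\|\le1$. Since $\Phi$ respects similarities, this says that $Q_\varepsilon(\Phi(x)v)\le Q_\varepsilon(v)$ for all $v\in H^m$. Take $v=1$ and let $\varepsilon\to0$. ∎

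**Lemma 2.** *$\Phi(x)$ lies in the closure of $\{P(Z):P\in\mathcal R^\ell,\ \|P\|_{\mathbb B}\le1\}$.*

*Proof.* **Step 1: the squared norm is a supremum of forms.** Consider the forms on $\mathcal R$ given by $q(p)=\|p(w)\alpha\|^2$, where $w\in\mathbb B$ and $\alpha$ is a unit vector. They make up a convex set, since a convex combination of two of them is given by $w\oplus w'$ and $\sqrt\theta\,\alpha\oplus\sqrt{1-\theta}\,\alpha'$.

Let $\mathcal C$ be the closure of this set under pointwise convergence. Since $0\le q(p)\le\|p\|_{\mathbb B}^2$, Tychonoff's theorem shows that $\mathcal C$ is a compact convex set of forms. For every $P\in\mathcal R^\ell$ we have $\sup_{q\in\mathcal C}q(P)=\|P\|_{\mathbb B}^2$. Moreover, every $q\in\mathcal C$ satisfies
$$q(1)=1,\qquad q(zP)\le q(P)\quad(P\in\mathcal R^J), \tag{2}$$
because $\|\alpha\|=1$ and $\|wP(w)\alpha\|\le\|P(w)\alpha\|$, and these relations pass to limits.

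**Step 2: change the inner product.** Fix $t>0$. Given $q\in\mathcal C$, define
$$Q(v)=\inf_{p\in\mathcal R}\Big(q(p)+t\,\|v-p(Z)\|_2^2\Big),\qquad v\in H. \tag{3}$$
This is the squared distance from $(0,v)$ to the subspace $\{(p,p(Z)):p\in\mathcal R\}$, in the space $\mathcal R\oplus H$ with the form $q\oplus t\|\cdot\|_2^2$. Hence $Q$ is a form. Rows can be minimized separately, so (3) also holds for $v\in H^k$, with the infimum over $\mathcal R^k$.

Let $v\in H^J$ and $P\in\mathcal R^J$. Using $zP$ as a competitor for $Zv$, and then (2), we get
$$Q(Zv)\le q(zP)+t\|Z(v-P(Z))\|_2^2\le q(P)+t\|v-P(Z)\|_2^2 .$$
Thus $Q(Zv)\le Q(v)$, and Lemma 1 gives
$$Q(\Phi(x))\le Q(1)\le q(1)=1 .$$
In other words, if we put
$$L(q,P)=q(P)+t\|\Phi(x)-P(Z)\|_2^2,\qquad P\in\mathcal R^\ell,$$
then $\inf_PL(q,P)\le1$ for each $q\in\mathcal C$.

**Step 3: choose one polynomial for all $q$.** The function $L$ is continuous and affine in $q$, and convex in $P$. Let $\gamma=1+1/t$. By compactness there are $P_1,\dots,P_N$ such that each $q\in\mathcal C$ has $L(q,P_i)<\gamma$ for some $i$.

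So the compact convex set $\{(L(q,P_i))_{i=1}^N:q\in\mathcal C\}$ misses the orthant $[\gamma,\infty)^N$. Separating the two sets gives weights $\theta_i\ge0$, with sum $1$, such that $\sum_i\theta_iL(q,P_i)<\gamma$ for all $q$. By convexity, $P=\sum_i\theta_iP_i$ has $L(q,P)<\gamma$ for all $q$. Taking the supremum over $q$ gives
$$\|P\|_{\mathbb B}^2+t\,\|\Phi(x)-P(Z)\|_2^2\le\gamma .$$
Hence $\|P/\gamma\|_{\mathbb B}\le1$, and $P(Z)/\gamma\to\Phi(x)$ as $t\to\infty$. ∎

*Proof of Theorem B.* Apply Lemma 2 to the direct sum of each finite subset of $G_\delta$. This gives a net of matrix polynomials $P^\nu$ with $\|P^\nu\|_{\mathbb B}\le1$ and $P^\nu\circ\delta\to\Phi$ pointwise on $G_\delta$. Their homogeneous parts are
$$P_k^\nu(w)=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}P^\nu(e^{i\theta}w)\,d\theta .$$
So $\|P^\nu_k\|_{\mathbb B}\le1$, and by homogeneity $\|P_k^\nu(w)\|\le\|w\|^k$.

The homogeneous $\ell\times m$ polynomials of degree $k$ form a finite-dimensional space, on which $\|\cdot\|_{\mathbb B}$ is a norm. (To recover the coefficients, evaluate at small multiples of the truncated left shifts on the span of the words of length at most $k$.) By Tychonoff's theorem we may pass to a subnet along which $P_k^\nu\to F_k$ for every $k$. Then $\|F_k(w)\|\le\|w\|^k$.

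The geometric bound controls the tails uniformly in $\nu$, so
$$P^\nu(w)\to F(w):=\sum_kF_k(w)\qquad(w\in\mathbb B).$$
Therefore $F$ is an nc function, $\|F\|_{\mathbb B}\le1$, and $F\circ\delta=\Phi$. ∎

Taking $\delta=z$ shows that every $f\in H^\infty(\mathbb B)$ has a homogeneous expansion
$$f=\sum_kf_k,\qquad \|f_k(w)\|\le\|f\|_{\mathbb B}\,\|w\|^k. \tag{4}$$
It is unique, since the $f_k(w)$ are the Taylor coefficients of $\zeta\mapsto f(\zeta w)$.

## 4. Proof of Theorem A

**(ii) ⇒ (i).** Take $s=r$. If $p$ is bounded on $G_{\delta/r}$, then $\|p(T)\|=\|\pi(p)\|\le K\|p\|_{G_{\delta/r}}$. If it is unbounded, there is nothing to prove. The same argument applies to matrices.

**(i) ⇒ (ii).** Let $\mathcal A$ be the closure in $H^\infty(G_{\delta/s})$ of the algebra of polynomials bounded on $G_{\delta/s}$. By (i), the map $p\mapsto p(T)$ extends by continuity to a homomorphism $\tau:\mathcal A\to\mathcal L(X)$ of norm at most $K$. In the complete case, (1) shows that $\|\tau(\Phi)\|_\bullet\le K\|\Phi\|_{G_{\delta/s}}$ for all matrices $\Phi$ over $\mathcal A$.

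Let $r>s$ and $\varphi\in H^\infty(G_{\delta/r})$. By Theorem B, $\varphi=f\circ(\delta/r)$ for some $f\in H^\infty(\mathbb B)$. For any such $f$, (4) gives
$$\|f_k\circ(\delta/r)\|_{G_{\delta/s}}\le\|f\|_{\mathbb B}\,(s/r)^k .$$
So the restriction of $\varphi$ to $G_{\delta/s}$ lies in $\mathcal A$, and
$$\tau\big(\varphi|_{G_{\delta/s}}\big)=\sum_kf_k\big(\delta(T)/r\big)=f^\sharp\big(\delta(T)/r\big),$$
with absolute convergence. Thus $\pi$ is restriction followed by $\tau$. It is therefore well defined, multiplicative and locally continuous, it extends the polynomial calculus, and it satisfies the required scalar or matrix bound.

**Uniqueness.** Let $r$ be as in (ii), and let $\rho$ be a locally continuous extension of the polynomial calculus. For $f\in H^\infty(\mathbb B)$, the Fejér means $\sigma_N=\sum_{k<N}(1-k/N)f_k$ are averages of rotations of $f$, so $\|\sigma_N\|_{\mathbb B}\le\|f\|_{\mathbb B}$. By (4), they converge to $f$ uniformly on every smaller ball. Hence
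$$\rho\big(f\circ(\delta/r)\big)=\lim_N\sigma_N\big(\delta(T)/r\big)=f^\sharp\big(\delta(T)/r\big),$$
and $\rho=\pi$. ∎

## 5. Boundedness alone does not give uniqueness

This section is not needed for the proof. It shows that the continuity hypothesis cannot be dropped. Sampat and Shalit [8] raised the question of uniqueness of representations over interior points of nc balls. Scherer, Shalit, Shamovich and Suryawanshi [9] recently gave an example of a non-singleton fibre of representations, and I claim no priority for the phenomenon.

**Proposition C.** *Let $\delta=z=\begin{pmatrix}a&b\\c&e\end{pmatrix}$, and let $T=(0,0,0,0)$ on $X=\mathbb C^2$. Every $G_{\delta/s}$ is completely $1$-spectral for $T$. Nevertheless, for every $r>0$, there is a completely contractive homomorphism $\rho\ne\pi$ on $H^\infty(G_{\delta/r})$ with $\rho(p)=p(T)$ for all polynomials $p$.*

*Proof.* The first claim holds because $T\in G_{\delta/s}$, and on a Hilbert space $\|\cdot\|_\bullet$ is at most the usual operator norm. For the second, rescale so that $r=1$. Write $\hat f(\omega)$ for the coefficient of a word $\omega$ in the expansion (4), and $f(0)$ for the constant term.

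Fix $k\ge0$ and an orthonormal basis $u_0,\dots,u_{k+2}$. Define a point $w_k$ by
$$bu_0=u_1,\qquad au_j=u_{j+1}\ \ (1\le j\le k),\qquad cu_{k+1}=u_{k+2},$$
with $e=0$ and all other values on basis vectors zero. The block matrix $w_k$ sends basis vectors to distinct basis vectors or to zero, so $\|w_k\|\le1$. All long words vanish at $w_k$. Hence $f(w_k):=\lim_{t\uparrow1}f(tw_k)$ exists, and $f\mapsto f(w_k)$ is completely contractive.

The first column of $f(w_k)$ contains $\hat f(a^jb)$ for $0\le j\le k$. Its last row contains $\hat f(ca^j)$ for $0\le j\le k$. Since $k$ is arbitrary, both sequences are square summable in $j$.

Compress $f(w_k)$ to the span of $u_{k+2},u_0$, and take the limit in $k$ along a free ultrafilter $\mathcal U$. This gives a completely contractive map
$$\rho(f)=\begin{pmatrix}f(0)&\lambda(f)\\0&f(0)\end{pmatrix},\qquad \lambda(f)=\lim_{k\to\mathcal U}\hat f(ca^kb).$$
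For $f,g\in H^\infty(\mathbb B)$, multiplying the expansions gives
$$\widehat{fg}(ca^kb)=f(0)\,\hat g(ca^kb)+\hat f(ca^kb)\,g(0)+\sum_{j=0}^k\hat f(ca^j)\,\hat g(a^{k-j}b).$$
The last sum is a convolution of two $\ell^2$ sequences, so it tends to $0$. Thus $\lambda(fg)=f(0)\lambda(g)+\lambda(f)g(0)$, and $\rho$ is a homomorphism. Since $\lambda$ vanishes on polynomials, $\rho(p)=p(T)$.

Finally, consider the nc function $g=e+c(1-a)^{-1}b$ on $\mathbb B$. For a vector $v$, put $u=(1-a)^{-1}bv$. Then
$$\begin{pmatrix}a&b\\c&e\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}u\\gv\end{pmatrix},$$
so $\|gv\|\le\|v\|$ and $g\in H^\infty(\mathbb B)$. Every $\hat g(ca^kb)$ equals $1$, so $\rho(g)\neq0$, whereas $\pi(g)=0$. ∎
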